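# Maximum Flow Oracles for Directed Graphs on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum flow oracle stores a capacitated graph so that the value of a maximum flow between two query vertices can be reported quickly. For undirected graphs, linear space and constant query time are possible. For directed graphs much less is known, even in the planar case, where the known exact oracle of truly subquadratic size processes a compressed form of the entire graph in every query. We show that an arbitrarily small polynomial query time suffices. For every $n$-vertex directed graph of constant genus with polynomially bounded integer capacities, and every $r\le n$, we give an exact oracle with $O(n^2/r)$ space and $r\log^{O(1)}n$ expected query time. For planar graphs we give a second oracle, which is deterministic, accepts real capacities, and can be built in truly subquadratic time. The main tool is a structural fact: any two suitably chosen directed minimum cuts, with unrelated sources and sinks, cross only a constant number of times up to homotopy.

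***Keywords:*** maximum flow, minimum cut, oracles, planar graphs, bounded genus

## 1 Introduction

Let $G$ be a directed graph with $n$ vertices and non-negative capacities, and let $\lambda(s,t)$ be the value of a maximum flow from $s$ to $t$. The *maximum flow oracle problem* asks for a data structure that returns $\lambda(s,t)$ for any query pair $(s,t)$. We want it to be much smaller than the table of all answers, and much faster than a flow computation.

In an undirected graph all answers are encoded by a single weighted tree [13]. Nothing similar holds for directed graphs, where even a planar graph can have $\Theta(n^2)$ distinct flow values [19]. Distances in planar graphs are just as varied, yet they admit small and fast oracles [8, 20, 24]. This raises the following question. Do directed planar graphs have exact maximum flow oracles with truly subquadratic space and query time $O(n^\epsilon)$, for every $\epsilon>0$? We prove that they do, and that the same is true on every orientable surface.

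### 1.1 Results and Techniques

There are two obvious solutions. We can store the graph and compute a flow for each query, which takes $O(n\log n)$ time in the planar case [4]. Or we can store all answers in $O(n^2)$ space.

To interpolate between them, one may cover the graph by $O(n/r)$ regions with $O(r)$ vertices and $O(\sqrt r)$ boundary edges each, and store a summary of the rest of the graph for every pair of regions. Such a summary serves about $r^2$ queries, so it helps only if it is much smaller than $r^2$. For distances, one number per pair of boundary elements is enough. For cuts, a dual path between two boundary elements must be recorded together with the way it winds around the two regions and around the handles of the surface. The number of possible windings is not bounded by any function of $r$. This is the obstacle we overcome.

**Theorem 1.** *Let $G$ be a directed graph with $n$ vertices and non-negative capacities, and let $2\le r\le n$.*

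1. *Suppose that $G$ is embedded on an orientable surface of constant genus and that its capacities are $O(\log n)$-bit integers. In polynomial time we can build an exact maximum flow oracle with $O(n^2/r)$ space and $r\log^{O(1)}n$ expected query time.*
2. *Suppose that $G$ is planar and has real capacities. In $O(n^2r^{-1/2}\log^3 r)$ deterministic time we can build an exact maximum flow oracle with $O(n^2/r+n\log n)$ space and $O(r^{3/2}\log^4r+\log n)$ worst-case query time.*

Space is measured in words, each holding a capacity or $O(\log n)$ bits. In part 2 we assume that capacities can be added, compared, and multiplied or divided by $O(\log n)$-bit integers in constant time.

For $r=n^\epsilon$, part 1 gives $O(n^{2-\epsilon})$ space and $n^\epsilon\log^{O(1)}n$ query time. For planar graphs, part 2 gives query time $O(n^\epsilon)$ with truly subquadratic space and preprocessing time.

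To prove part 1, we use an exchange argument to show that the difference of two minimum cuts has few connected components. Euler's formula then shows that almost all crossings of the two cuts can be removed by a homotopy. A finiteness theorem for curve systems implies that only $O(1)$ windings are ever used between two given boundary elements. We store these and answer a query with a linear program of constant dimension.

This argument does not tell us how to find the relevant windings without computing all minimum cuts. For part 2 we give a different criterion, based on the winding of round trips, that finds them in planar graphs. It lets us merge summaries in time depending only on the size of their boundaries.

### 1.2 Related Work

Gomory–Hu trees of undirected planar and bounded-genus graphs can be built in near-linear time [5, 3]. For directed graphs of bounded treewidth, Arikati, Chaudhuri and Zaroliagis [1] give an oracle with near-linear preprocessing and constant query time. For general sparse directed graphs, Krauthgamer and Trabelsi [18] show that computing all flow values takes $n^{3-o(1)}$ time under the strong exponential time hypothesis.

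For directed planar graphs, Łącki, Nussbaum, Sankowski and Wulff-Nilsen [19] compute the flow values from one source to all sinks in $O(n\log^3n)$ time. The work closest to ours is by Karczmarz [16]. For polynomially bounded integer capacities he gives an exact planar oracle with truly subquadratic space and preprocessing, and sublinear query time. His queries run on a dense distance graph for the whole input, which can have $\Omega(\sqrt n)$ vertices. We know of no earlier exact oracle with truly subquadratic space and query time below $\sqrt n$, for planar graphs or for higher genus.

We use several known techniques. Planar flow can be expressed as a parametric shortest path problem in the dual; see Miller and Naor [23] and Erickson [9]. Chambers, Erickson and Nayyeri [6] extend this to surfaces, and our linear program is a compressed version of theirs. Our summaries generalize the dense distance graphs of Fakcharoenphol and Rao [10]. Storing such graphs for the exterior of each tuple of regions is due to Charalampopoulos, Mozes and Tebeka [7], who use them for distances under failures.

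### 1.3 Outline

Section 2 fixes notation, and Section 3 proves the structural result on crossings. Section 4 uses it to prove part 1 of Theorem 1. Section 5 defines summaries of planar pieces and shows how to merge them, and Section 6 proves part 2. Section 7 gives extensions.

## 2 Preliminaries

We regard each edge as a pair of opposite *darts*. Each dart $e$ has its own capacity $c(e)$. For a vertex set $S$, let $c(S)$ be the total capacity of the darts leaving $S$.

**Normal form.** We assume that $G$ is a connected simple triangulation of an orientable surface of genus $g$, that its maximum degree is a constant $\Delta$, and that all capacities are positive.

The following steps achieve this with $O(n)$ vertices.

1. Delete loops, merge parallel edges, and connect the components by edges of capacity zero.
2. Replace every vertex by a path of vertices of degree at most three. The darts of these paths get a capacity larger than the total input capacity.
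3. Inside each face, place a cycle with one new vertex per corner. Join each new vertex to the vertex of its corner and to that of the next corner, and triangulate the inside of the cycle in a zigzag. The new darts get capacity zero.
4. Add the same tiny amount to all capacities. For integers, multiply by a number larger than the number of darts and add one. Flow values are then recovered by dividing and rounding down. For reals, add an infinitesimal, kept as a second coordinate.

**Duality.** The vertices of the dual graph are the triangles of $G$. The dual of a dart $u\to v$ crosses it with $u$ on its left, and its *length* is the capacity of $u\to v$. We write $\ell(P)$ for the length of a dual walk $P$. Functions on darts are also viewed as functions on dual darts, and are extended to dual walks by summation.

Let $\partial S$ be the set of duals of the darts leaving $S$. Every triangle has zero or two edges in the cut. Hence $\partial S$ is a union of vertex-disjoint simple cycles, of total length $c(S)$.

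For a walk $Z$ in $G$, let $Z(e)$ be the number of times $Z$ uses $e$ minus the number of times it uses the reverse of $e$. If $Z$ is closed then $Z(\partial S)=0$. If $Z$ starts in $S$ and ends outside $S$, then $Z(\partial S)=1$.

We fix simple cycles $Z_1,\dots,Z_{2g}$ of $G$ that form a homology basis. Every circulation, viewed as an antisymmetric function on darts, is then a linear combination of the $Z_i$ and of face boundaries [6]. A face boundary sums to zero along every closed dual walk.

## 3 Minimum Cuts Rarely Cross

In this section a *query* is a pair $(X,Y)$ of disjoint non-empty sets of sources and sinks, with $|X|+|Y|\le q$ for a constant $q$. Only Section 7 needs $q>2$. The *canonical cut* of the query is the set $S$ with $X\subseteq S$ and $S\cap Y=\emptyset$ that minimizes $c(S)$ and, subject to this, $|S|$.

Since capacities are positive, every component of $G[S]$ contains a source and every component of $G-S$ contains a sink. So $\partial S$ cuts the surface into at most $q$ parts, and it has at most $g+q$ cycles.

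**Lemma 2.** *Let $S$ and $S'$ be the canonical cuts of $(X,Y)$ and $(X',Y')$. Every component of $G[S\setminus S']$ contains a vertex of $X\cup Y'$.*

*Proof.* Suppose that a component $K$ does not. Then $S\setminus K$ is feasible for the first query and $S'\cup K$ is feasible for the second. Hence $c(S\setminus K)>c(S)$ and $c(S'\cup K)\ge c(S')$.

Consider an edge $zy$ with $z\in K$ and $y\notin K$, and its contribution to the sum of the two cut values.

- If $y\in S\cap S'$, it contributes $c(y\to z)$ both before and after the exchange.
- If $y\notin S\cup S'$, it contributes $c(z\to y)$ both before and after.
- If $y\in S'\setminus S$, it contributes nothing afterwards.

No other edge is affected. So the sum does not increase, a contradiction. ∎

A *drawing* of $\partial S$ chooses an interior point on each cut edge and joins the two points of each triangle by a straight segment. It bounds a subsurface $U$ whose vertices are those of $S$. Two drawings, bounding $U$ and $U'$, divide the surface into *cells*. A *corner* of a cell is an incidence between the cell and a crossing. A *bigon* is a cell that is a disk with two corners.

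**Lemma 3.** *Any two canonical cuts have drawings in which all but $O(g+q)$ crossings are corners of bigons in $U\cap U'$. These bigons have disjoint closures.*

*Proof.* Call an edge *shared* if it joins $S\cap S'$ to the complement of $S\cup S'$. Consecutive shared edges form maximal runs, along which the two boundaries coincide in the dual graph. A run either closes up, or ends on both sides in a triangle whose third vertex lies in $S\setminus S'$ or in $S'\setminus S$.

Draw the two boundaries in parallel along each run. If the run is not closed, pick one of its end triangles. Order the two curves so that the strip between them lies in $U\setminus U'$ if the third vertex of this triangle is in $S\setminus S'$, and in $U'\setminus U$ otherwise. On all other cut edges, choose distinct points arbitrarily.

Call the cells in $U\setminus U'$ and in $U'\setminus U$ *odd*, and the remaining cells *even*. Within one triangle, each of these two differences is convex, and if it is non-empty it meets an edge. On that edge it contains a vertex or belongs to a strip. By convexity and our choice of order, the strip of a non-closed run lies in the same cell as the third vertex of the chosen end triangle.

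Thus every odd cell contains a vertex or is an annulus along a closed run. A component of $G[S\setminus S']$ or of $G[S'\setminus S]$ lies in a single cell. So by Lemma 2, at most $2q$ odd cells are not such annuli. Every cell $F$ has Euler characteristic $\chi(F)\le1$, and therefore $\sum_{F\text{ odd}}\chi(F)\le2q$.

Let $x$ be the number of crossings, and let $\kappa(F)$ be the number of corners of $F$. Euler's formula gives $\sum_F\chi(F)-x=2-2g$. Each crossing has one corner in $U\cap U'$ and one outside $U\cup U'$. Hence

$$\sum_{F\text{ even}}\Big(\frac{\kappa(F)}2-\chi(F)\Big)=\sum_{F\text{ odd}}\chi(F)+2g-2\le 2(g+q).$$

All corner counts are even numbers. A bigon contributes zero to the left side. A disk without corners contributes $-1$. There are at most $4(g+q)$ such disks, since each is bounded by an entire cycle of one of the cuts. Every other even cell contributes at least $\kappa(F)/4$.

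It follows that the even cells other than bigons have at most $24(g+q)$ corners in total. Finally, two cells in $U\cap U'$ can share neither a side nor a crossing. ∎

We combine this with a known finiteness theorem.

**Lemma 4** (Juvan, Malnič and Mohar [15]; Przytycki [25]). *Fix an integer $b$ and an orientable surface with finitely many punctures and negative Euler characteristic. Consider a family of homotopy classes of simple closed curves, or of simple arcs joining punctures. If every two classes have representatives that cross at most $b$ times, then the size of the family is bounded by a constant depending only on $b$ and the surface.*

Let $W$ be a vertex set. An edge is *inner* if it has an endpoint in $W$. A *strand* of a cut $S$ is a maximal subpath of $\partial S$ that crosses no inner edge, or an entire cycle of $\partial S$ that crosses none.

Given a list $\mathcal Z$ of walks in $G$, the *type* of a strand $P$ consists of the vector $(Z(P))_{Z\in\mathcal Z}$ and, unless $P$ is an entire cycle, its first and last triangle.

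**Lemma 5.** *Suppose that $k$ edges leave $W$, and that $g$, $q$ and $|\mathcal Z|$ are constants. The strands of all canonical cuts together have $O(k^2+1)$ types.*

*Proof.* An end triangle of a strand has exactly one vertex in $W$, so there are at most $k$ possible end triangles. The two ends of a strand are distinct, because $\partial S$ visits each triangle at most once. Fix two such triangles $u$ and $v$. We show that the strands from $u$ to $v$ have $O(1)$ types.

Puncture the surface at the ends of the walks in $\mathcal Z$, at three arbitrary vertices, and at one interior point of each of $u$ and $v$. A drawn strand, extended by straight segments inside $u$ and $v$, is a simple arc between the last two punctures. Each $Z(P)$ is a signed count of crossings with a closed walk or with a walk between punctures. So the homotopy class of the arc determines its type.

Take two such strands and draw their cuts as in Lemma 3. Discard the bigons that contain a puncture, and those whose boundary contains a point where one of the strands leaves $u$ or enters $v$. This discards $O(1)$ bigons.

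If a crossing of the two strands is a corner of a remaining bigon, then the two sides of that bigon lie on the two strands. Push the first strand across all these bigons. They are disjoint and contain no punctures, so this is a homotopy, and it leaves $O(1)$ crossings. Lemma 4 now bounds the number of classes by a constant.

The same argument without $u$ and $v$ applies to strands that are entire cycles. ∎

## 4 An $O(n^2/r)$ Space Solution on Surfaces

We first need connected regions. They are allowed to overlap.

**Lemma 6.** *The vertices of $G$ can be covered by $O(n/r)$ connected sets, each with $O(r)$ vertices and $O(\sqrt r)$ leaving edges, so that every edge has both endpoints in one of the sets.*

*Proof.* Frederickson's division [11], applied with the separators of Gilbert, Hutchinson and Tarjan [12], partitions a bounded-degree graph of constant genus into $O(n/r)$ sets with $O(r)$ vertices and $O(\sqrt r)$ leaving edges. Split these sets into connected components. Give a component $K$ with $k$ leaving edges the weight $|K|/r+k/\sqrt r$. Each weight is $O(1)$, and their sum is $O(n/r)$.

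Root a spanning tree of the adjacency graph of the components. Repeatedly take a lowest node whose remaining proper descendants weigh at least $1$. Each of its child subtrees weighs $O(1)$, so some of them together weigh between $1$ and $O(1)$. Output these subtrees together with the node, and delete the subtrees. At the end, output what remains.

This gives $O(n/r)$ connected sets of weight $O(1)$. Finally, enlarge each set by its neighbors. ∎

### 4.1 Data Structure

Call the sets of Lemma 6 *regions*. Assign each vertex to a region containing it, and choose an *anchor* $a_R$ in each region $R$. We store $G$, the regions, and the cycles $Z_1,\dots,Z_{2g}$.

For every ordered pair $(R,Q)$ of regions, possibly equal, fix a simple path $Z_{RQ}$ from $a_R$ to $a_Q$. Let $W=R\cup Q$ and $\mathcal Z=(Z_{RQ},Z_1,\dots,Z_{2g})$. Collect the strands of the canonical cuts of all pairs $(s,t)\in R\times Q$ with $s\neq t$. For each type that occurs, we store the type and the length of a shortest collected strand of that type. We also store $Z_{RQ}(e)$ for every inner dart $e$.

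**Space analysis.** There are $O(r)$ inner darts, and by Lemma 5 there are $O(r)$ types. A type and a length take $O(1)$ words. Summing over the $O(n^2/r^2)$ pairs gives $O(n^2/r)$ words. The construction uses $O(n^2)$ flow computations and takes polynomial time.

### 4.2 Algorithm

Given $(s,t)$, let $R$ and $Q$ be their regions. Let $Z_0$ be a walk that goes from $s$ to $a_R$ inside $R$, follows $Z_{RQ}$, and then goes from $a_Q$ to $t$ inside $Q$. The two added parts use only inner edges. Hence $Z_0$ and $Z_{RQ}$ have the same value on every strand.

Build a directed graph $H$ consisting of the duals of all inner darts and one arc for each stored strand. A strand that is an entire cycle becomes a loop at a new vertex. For each arc $a$ of $H$ we know $\ell(a)$ and $Z_0(a),\dots,Z_{2g}(a)$.

We return the largest $\mu_0$ for which there are reals $\mu_1,\dots,\mu_{2g}$ such that $H$ has no negative cycle under the lengths

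$$\ell(a)-\sum_{i=0}^{2g}\mu_iZ_i(a).\tag{1}$$

**Correctness.** Let $S$ be the canonical cut of $(s,t)$. Replace each of its strands by the stored strand of the same type. This turns $\partial S$ into a set of closed walks in $H$ with total length at most $\lambda(s,t)$. Their total $Z_0$-value is $1$, and their total $Z_i$-value is $0$ for $i\ge1$. So every feasible $\mu_0$ is at most $\lambda(s,t)$.

Conversely, let $\varphi$ be a maximum flow, written as an antisymmetric function with $\varphi\le c$. Put $\mu_0=\lambda(s,t)$. Then $\varphi-\mu_0Z_0$ is a circulation, so it equals some $\sum_{i\ge1}\mu_iZ_i$ plus a combination of face boundaries. For every closed dual walk $C$ we get

$$\sum_{i=0}^{2g}\mu_iZ_i(C)=\varphi(C)\le\ell(C).$$

Every cycle of $H$ represents a closed dual walk, so this $\mu$ is feasible.

**Time analysis.** The graph $H$ has $O(r)$ arcs. We must solve a linear program with $2g+1$ variables and one constraint per simple cycle of $H$. All its coefficients have $O(\log n)$ bits.

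The ellipsoid method [14] solves such a program exactly with $\log^{O(1)}n$ separation queries, at rational points with $\log^{O(1)}n$ bits. After clearing denominators, a separation query asks for a negative cycle under the integer version of (1). For a graph with $m$ arcs and integer lengths of magnitude at most $M$, the Las Vegas algorithm of Bernstein, Nanongkai and Wulff-Nilsen [2] finds a negative cycle, or certifies that there is none, in $m\log^{O(1)}(mM)$ expected time.

The total expected time is $r\log^{O(1)}n$. This proves part 1 of Theorem 1.

## 5 Summaries of Planar Pieces

In this section and the next, $G$ is planar. We develop summaries that can be computed from one another without looking at the whole graph.

### 5.1 Pieces and Windings

A *hole* of a connected vertex set $Y$ is a component of $G-Y$. Given $s$ and $t$, a *piece* is a connected set $Y$ that avoids $s$ and $t$, such that every hole contains $s$ or $t$. A piece with one hole is a *disk*. A piece with two holes is an *annulus*; it has a source hole and a sink hole. Everything defined below depends on $s$ and $t$ only through the holes that contain them.

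Let $Y^*$ consist of the duals of all darts with an endpoint in $Y$. Its faces correspond to the vertices and the holes of $Y$. Each hole is connected and has a connected complement, so it is bounded by a simple dual cycle, which we call its *rim*. The vertices of the rims are the *terminals* of $Y$. The two rims of an annulus are vertex-disjoint, because its holes are not adjacent.

A *gauge* for $Y$ is an antisymmetric integer function $\omega$ on the darts with an endpoint in $Y$ that has net outflow zero at every vertex of $Y$. For an annulus we also require net outflow one at the source hole. We call $\omega(P)$ the *winding* of a walk $P$ in $Y^*$.

The winding of a simple cycle is the net outflow from its left side. It therefore lies in $\{-1,0,1\}$ and does not depend on the gauge. Let $\Lambda(Y)$ be the minimum length of a simple cycle of winding one in $Y^*$, with $\Lambda(Y)=\infty$ for a disk.

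Let $0\le\lambda<\Lambda(Y)$. Then every non-empty closed walk in $Y^*$ has positive *reduced length* $\ell-\lambda\omega$. A walk is *$\lambda$-best* if it minimizes the reduced length among walks with the same ends and, subject to this, maximizes the winding. The *label* of a walk is the pair $(\ell,\omega)$.

Best walks are simple paths, and their subpaths are best. All $\lambda$-best paths from $u$ to $v$ have the same label. We write $\omega_\lambda(u,v)$ for their winding. It is non-decreasing in $\lambda$.

**Lemma 7.** *Let $C$ be a simple cycle of winding one in an annulus, and let $u\ne v$ be vertices of $C$. The simple $u$-to-$v$ paths that avoid the open source side of $C$ have at most two different windings, and the largest is $\omega(C[u,v])$. Those that avoid the open sink side also have at most two different windings.*

*Proof.* Treat the source side of $C$ as a single face. Split it in two by a new dart from $v$ to $u$ with $\omega=0$. Each path under consideration forms a simple cycle with this dart.

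The left side of that cycle contains the half of the face to the left of the new dart, and not the other half. The only further face with non-zero outflow is the sink hole, whose outflow is $-1$. For the path $C[u,v]$, the sink hole is on the right. This proves the first claim, and the second is symmetric. ∎

Call $\lambda\in[0,\Lambda(Y))$ *straight* for an annulus $Y$ if there are two vertex-disjoint $\lambda$-best paths, one from the source rim to the sink rim and one from the sink rim to the source rim.

**Lemma 8.** *If $\lambda$ is straight for $Y$, then $|\omega_\lambda(u,v)+\omega_\lambda(v,u)|\le4$ for all vertices $u,v$ of $Y^*$.*

*Proof.* Let $P$ lead from the source rim to the sink rim, and let $P'$ lead back. Shorten both so that they meet the rims only at their ends. They split the annulus into two topological disks. Let $D$ be one of them.

The winding of a round trip does not depend on the gauge, and neither does the set of best paths. So we may route the unit flow through $D$ alongside $P$. Up to a global sign, $\omega$ then counts $+1$ whenever a walk leaves $P$ into $D$, and $-1$ whenever it enters $P$ from $D$. Subpaths of $P$ and of $P'$ have winding zero.

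Cut a $\lambda$-best path $B$ at its visits to $P\cup P'$. The part before the first visit contributes $0$ or $-1$, and the part after the last visit contributes $0$ or $1$. An intermediate part contributes $1$ if it crosses $D$ from $P$ to $P'$, contributes $-1$ if it crosses $D$ in the other direction, and contributes $0$ otherwise.

Suppose that the running sum over the intermediate parts reaches $2$. Consider the parts at which it first reaches $1$ and $2$. They run from $p_1\in P$ to $q_1\in P'$ and from $p_2\in P$ to $q_2\in P'$. Both $B[p_1,p_2]$ and $B[q_1,q_2]$ are best paths of non-zero winding.

The two parts are disjoint paths in $D$, and $P$ and $P'$ have opposite directions. So either $p_1$ precedes $p_2$ on $P$, or $q_1$ precedes $q_2$ on $P'$. In either case we obtain a second best path with the same ends and winding zero, a contradiction.

In the same way the running sum cannot reach $-2$. Hence $|\omega(B)|\le2$ for every best path $B$, and the lemma follows. ∎

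A piece $X\subseteq Y$ inherits a gauge from $Y$, and $\Lambda(X)\ge\Lambda(Y)$. The next lemma deals with ties.

**Lemma 9.** *Let $Y$ be an annulus and $\lambda=\Lambda(Y)$. There is a simple cycle $C$ of winding one and length $\lambda$ with the following property. For every piece $X\subseteq Y$ with $\Lambda(X)>\lambda$, every subpath of $C$ that lies in $X^*$ is $\lambda$-best in $X^*$.*

*Proof.* Among the simple cycles of winding one and length $\lambda$, choose $C$ with an inclusion-minimal source side. Let $C[u,v]$ lie in $X^*$, and let $B$ be a $\lambda$-best $u$-to-$v$ path in $X^*$.

No closed walk in $Y^*$ has negative reduced length, and $C$ has reduced length zero. So $B$ and $C[u,v]$ have the same reduced length. Under a feasible potential, all darts of $C$ and $B$ then have reduced length zero. Every simple cycle made of these darts therefore satisfies $\ell=\lambda\omega$. Since $\ell>0$, it has winding one and length $\lambda$.

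An excursion of $B$ into the open source side of $C$, closed by an arc of $C$, would be such a cycle with a smaller source side. So $B$ avoids that side, and Lemma 7 gives $\omega(B)\le\omega(C[u,v])$. Thus $C[u,v]$ is $\lambda$-best. ∎

### 5.2 Merging Summaries

A *summary* of a piece $Y$ refers to some gauge. It stores the values of this gauge on the rims, the number $\Lambda(Y)$, and at most eleven labels for each ordered pair $(u,v)$ of terminals. Each stored label is the label of a $u$-to-$v$ walk in $Y^*$. For $0\le\lambda<\Lambda(Y)$, the label of the $\lambda$-best $u$-to-$v$ paths must be stored whenever

- $u$ and $v$ are on the same rim, or
- $\lambda$ is straight for $Y$.

For a disk we use the zero gauge, so its summary is just the matrix of distances between terminals.

**Lemma 10.** *Let a piece $Y$ be partitioned into pieces with $N$ terminals in total. From their summaries we can compute a summary of $Y$ in $O(N^3\log^3N)$ time.*

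*Proof.* If $Y$ is a disk then so are its parts, and the Floyd–Warshall algorithm suffices. Assume that $Y$ is an annulus.

*A common gauge.* Contract each part and each hole of $Y$ to a node, and choose a simple path from the source hole to the sink hole. Its unit flow defines $\omega$ on all edges between different nodes.

Around each rim of a part $X$, this flow has the same sum as the gauge of $X$. Their difference along the rim is therefore the difference of a potential $\pi$ on the terminals of $X$. Extend $\pi$ by zero to the other vertices of $X^*$, and add $\pi(v)-\pi(u)$ to the winding of every dart and every label from $u$ to $v$. The adjusted gauges agree on common edges and form a gauge for $Y$.

Let $H$ be the graph on all terminals that has one arc for each adjusted label. It has $O(N^2)$ arcs, and each of its walks represents a walk in $Y^*$.

*Paths represented in $H$.* Cutting a path at its terminals gives subpaths, each of which joins two terminals of one part $X$ within $X^*$.

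Let $X$ be an annular part. Call a triangle *high* if it has a vertex in the source hole of $X$, and *low* if it has a vertex in the sink hole of $X$. No triangle is both. Triangles on the source rim of $Y$ are high, and those on its sink rim are low. A minimal subpath between a high and a low triangle lies in $X^*$ and joins the two rims of $X$. We call it a *passage*.

A high triangle has at most one neighbor that is not high, and the same holds for low triangles. So distinct passages of a simple path, or of a simple cycle of winding one, are vertex-disjoint.

Now let $\lambda<\Lambda(Y)$. If a $\lambda$-best path with both ends on the same rim of $Y$ has a passage through $X$, it also has one in the opposite direction. Then $\lambda$ is straight for $X$. Likewise, if $\lambda$ is straight for $Y$, it is straight for every annular part. Consequently:

- **(a)** $H$ contains a path with the $\lambda$-best label for every two terminals on the same rim of $Y$.
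- **(b)** If $\lambda$ is straight for $Y$, the same holds for every two vertices of $H$.

Applying this reasoning to the cycle of Lemma 9 gives one more fact.

- **(c)** If $\Lambda(Y)<\Lambda(X)$ for all parts $X$, then $H$ has a cycle of winding one and length $\Lambda(Y)$.

*Searching for a parameter.* Let $N'$ be the least power of two that is at least $N$. Let $D_\lambda$ be the table of best labels of walks in $H$ with at most $N'$ arcs. Repeated squaring computes $D_\lambda$ in $O(N^3\log N)$ time.

Suppose that a condition on $D_\lambda$ is monotone in $\lambda$ on an interval $[0,U)$. We can find the least $\lambda$ satisfying it, or $U$ if there is none, by parametric search [21]. First test $\lambda=0$. Then maintain a half-open interval on which the partially computed table is constant. The condition fails at its left end, and either holds at its right end or that end is $U$.

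In one squaring step, each new entry is a lower envelope of $O(N)$ lines. Sort the $O(N^3)$ breakpoints and narrow the interval by binary search. After $O(\log N)$ steps, $D_\lambda$ is constant on the interval, and its right end is the answer. The search takes $O(N^3\log^3N)$ time. It also gives the table just below the answer.

*Computing $\Lambda(Y)$.* Let $U$ be the minimum of the numbers $\Lambda(X)$ and a number exceeding the total capacity. Search for the least $\lambda<U$ at which $H$ has a non-empty closed walk of reduced length at most zero. This condition can be read from the diagonal of $D_\lambda$. It is monotone, because such a walk has positive winding. It implies $\lambda\ge\Lambda(Y)$. So by (c), the search returns $\Lambda(Y)$.

*Terminals on the same rim.* By Lemma 7 and monotonicity, their best label changes at most once as $\lambda$ grows. By (a), it suffices to store the entries of $D_0$ and of the table just below $\Lambda(Y)$.

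*Terminals on different rims.* Let $\omega^H_\lambda(u,v)$ be the winding in $D_\lambda$. Search for the least $\alpha\in[0,\Lambda(Y))$ such that

$$\omega^H_\alpha(u,v)+\omega^H_\alpha(v,u)\ge-4\quad\text{for all vertices }u,v\text{ of }H.$$

By (b) and Lemma 8, every straight $\lambda$ satisfies this condition. If there is no such $\alpha$, nothing more needs to be stored. Otherwise every straight $\lambda$ is at least $\alpha$, and

$$\omega^H_\alpha(u,v)\le\omega_\lambda(u,v)\le4-\omega_\lambda(v,u)\le4-\omega^H_\alpha(v,u)\le\omega^H_\alpha(u,v)+8.$$

Run repeated squaring once more, keeping for each pair $(u,v)$ the shortest length found for each of these nine windings. The inequalities apply to all subpaths of a best path between vertices of $H$. So this finds the best label for every straight $\lambda$.

We have stored at most $2+9$ labels for each pair. ∎

In our use of this lemma, merges are nested to depth $O(\log n)$, and each changes a gauge value by $O(N)$. Best paths are simple, so their windings are polynomially bounded. We discard labels with larger windings. All integers then have $O(\log n)$ bits.

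## 6 A Planar Solution with Subquadratic Preprocessing

### 6.1 Recursive Partition

We use a version of the decomposition of Klein, Mozes and Sommer [17] in which regions are connected vertex sets. Let $k_R$ be the number of edges leaving $R$. In a tree of vertex sets, let the *scale* $\sigma(R)$ be $1$ for a leaf. For an internal node, let it be the maximum of $|R'|$ and $k_{R'}^2$ over all internal descendants $R'$ of $R$, including $R$ itself.

**Lemma 11.** *In $O(n\log n)$ time we can build a binary tree of connected vertex sets, called regions, whose root is $V(G)$, whose leaves are single vertices, and in which the children of a region partition it. Every region $R$ has $O(1)$ holes and height $O(\log|R|)$. For every $\rho\ge1$, at most $O(n/\rho)$ regions have scale at least $\rho$.*

*Proof.* We first describe one split. Let $R$ be connected with $|R|\ge2$, and let its vertices have weights with sum $M$ and maximum $m$. Put $\beta=1-1/(2\Delta)$. We split $R$ into two connected sets, each of weight at most $\beta M+m$, with $O(\sqrt{|R|})$ edges between them.

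- If $m\ge M/2$, split off any vertex that is not a cut vertex of $G[R]$.
- Otherwise, suppose that removing some vertex leaves only components of weight at most $M/2$. Split off the heaviest of them. It weighs at least $M/(2\Delta)$.
- In the remaining case, walk towards the heavy side in the block tree. This leads to a 2-connected block in which each vertex, together with everything attached at it, weighs less than $M/2$. The dual of this block, with its edges subdivided, has faces of length at most $2\Delta$. Miller's theorem [22] gives a simple cycle of length $O(\sqrt{|R|})$ in it with at most $2/3$ of the face weight on either side. This cycle defines the split.

At successive depths we cycle through three weightings: one per vertex, the number of edges leaving $R$ at each vertex, and one per hole, placed on an adjacent vertex of $R$. In all three cases $m\le\Delta$. The first weighting gives the bound on the height.

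The holes of a child are one hole containing its sibling, and those holes of the parent that are not adjacent to the sibling. So the number $h$ of holes grows by at most one per split, and every third split reduces it to at most $\beta h+\Delta+1$. Hence it is always $O(1)$.

For the count we may assume that $\rho$ is large. Let $\rho'=\rho/A^2$ for a large constant $A$. A split by size of a region with more than $\rho'$ vertices produces two disjoint regions of size $\Omega(\rho')$. So $O(n/\rho')$ regions have more than $\rho'$ vertices. Applying this bound to $\rho',2\rho',4\rho',\dots$ shows that their splits cut $O(n/\sqrt{\rho'})$ edges in total. The maximal regions of size at most $\rho'$ thus number $O(n/\rho)$, and their values $k_R$ sum to $O(n/\sqrt\rho)$.

Below these regions, consider three splits at a time, starting with a split by leaving edges. A region with $k$ leaving edges is replaced by at most eight regions. They have at most $k+O(\sqrt{\rho'})$ leaving edges in total, and at most $\beta k+O(\sqrt{\rho'})$ each.

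Call a region *large* if $k>\sqrt\rho/2$. If $A$ is large enough, a region that is not large has only successors that are not large, and its scale is below $\rho$. Replacing a large region lowers the sum of $k-\sqrt\rho/4$ over the large regions by $\Omega(\sqrt\rho)$. This holds whether it has zero, one, or several large successors. So there are $O(n/\rho)$ large regions, which proves the count. ∎

For a connected set $K$ avoiding $s$ and $t$, let $F(K)$ be $K$ together with its holes that contain neither $s$ nor $t$. This is a piece.

**Lemma 12.** *If a piece $Y$ is partitioned into connected sets $K_1,\dots,K_j$, then the inclusion-maximal sets among $F(K_1),\dots,F(K_j)$ partition $Y$.*

*Proof.* Each hole of $Y$ lies in a hole of $K_i$ that contains $s$ or $t$. So $F(K_i)\subseteq Y$.

Now take two of the sets, $K$ and $K'$. Let $J$ be the hole of $K$ containing $K'$, and let $J'$ be the hole of $K'$ containing $K$. Then $J\cup J'=V(G)$. If $J$ contains neither $s$ nor $t$, then $F(K')=V(G)\setminus J'\subseteq J\subseteq F(K)$. The case of $J'$ is symmetric. Otherwise $F(K)$ avoids $J$ and $F(K')$ avoids $J'$, so the two sets are disjoint. ∎

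The maximal sets can be found by searching the graph in which the sets $K_i$ and the holes of $Y$ are contracted. This takes time quadratic in the number of edges between them.

### 6.2 Data Structure

**Tables.** For every region $R\ne V(G)$ we store summaries of the following pieces:

1. each hole of $R$, regarded as a disk;
2. the set $V(G)\setminus(J\cup J')$ for each ordered pair $(J,J')$ of holes of $R$, possibly equal, regarded as a piece with $s\in J$ and $t\in J'$.

To compute the first kind, we find for every region the distances between its boundary triangles, using the duals of its incident edges. This is done bottom-up by the Floyd–Warshall algorithm. A hole of $R$ is either a hole of its parent, or the union of its sibling with some holes of its parent. So the summaries of the holes follow top-down in the same way.

We compute the second kind bottom-up. Such a piece is partitioned by the two children of $R$ and the remaining holes of $R$. Applying $F$ to these sets gives pieces whose summaries are already known, and Lemmas 12 and 10 apply. A leaf is a disk of constant size.

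**States.** Let $R$ and $Q$ be disjoint regions. Every component of $G-R-Q$ is a piece for all $s\in R$ and $t\in Q$. The *state* of $(R,Q)$ consists of summaries of these components. They have at most $k_R+k_Q$ terminals in total. If $R$ and $Q$ are siblings, the components are the holes of their parent, so the state is in the tables.

To *expand* a pair, replace its region of larger scale by each of the two children of that region. Ties are broken in favor of the first region. Suppose that $R$ has children $R_1$ and $R_2$, and that we want the state of $(R_1,Q)$. There is just one new component. It consists of $R_2$ and the old components adjacent to $R_2$. The summary of $F(R_2)$ is in the tables, so Lemmas 12 and 10 give the new summary. Splitting $Q$ is symmetric. If the larger scale is $\rho$, an expansion takes $O(\rho^{3/2}\log^3\rho)$ time.

We start from all ordered pairs of siblings and expand every pair whose larger scale is at least $r$. We store the resulting recursion trees, and the states of the unexpanded pairs produced by these expansions.

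**Space analysis.** Consider a pair $(R,Q)$ in the recursion with $\sigma(R)\ge\rho$. We claim that the parent of $Q$ has scale at least $\rho$. Either that parent is an ancestor of $R$, or it was split while paired with an ancestor of $R$ or with $R$ itself. In both cases its scale is at least $\sigma(R)$.

So both regions are children of regions of scale at least $\rho$. No pair occurs twice, and Lemma 11 shows that $O(n^2/\rho^2)$ pairs have larger scale at least $\rho$.

We therefore store $O(n^2/r^2)$ states of $O(r)$ words each. The tables take $O(\sum_Rk_R^2)=O(n\log n)$ words, again by Lemma 11. The total is $O(n^2/r+n\log n)$.

**Preprocessing time.** Summing over $\rho=r,2r,4r,\dots$, the expansions take

$$\sum_\rho O\Big(\frac{n^2}{\rho^2}\,\rho^{3/2}\log^3\rho\Big)=O\big(n^2r^{-1/2}\log^3r\big)$$

time. The tables take $\sum_\rho O((n/\rho)\rho^{3/2}\log^3\rho)=O(n^{3/2}\log^3n)$ time, where $\rho$ now ranges over all powers of two up to $O(n)$. This is within the same bound.

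### 6.3 Algorithm

Given $(s,t)$, find the sibling regions that separate the leaves $\{s\}$ and $\{t\}$. Follow their recursion tree, always moving to the pair whose first region contains $s$ and whose second region contains $t$. From the last stored state, continue to expand along this one branch until reaching $(\{s\},\{t\})$.

A simple planar triangulation is 3-connected, so $Y=V(G)\setminus\{s,t\}$ is a single piece. If $s$ and $t$ are not adjacent, return $\Lambda(Y)$. Otherwise return $c(s\to t)$ plus the distance in $Y^*$ from the head to the tail of the dual of $s\to t$.

**Correctness.** Both sides of a minimum cut are connected. So $\lambda(s,t)$ is the minimum length of a simple dual cycle with $s$ on its left and $t$ on its right.

If $s$ and $t$ are not adjacent, then $Y$ is an annulus and $Y^*$ is the whole dual graph, so this minimum is $\Lambda(Y)$. Otherwise these cycles are exactly those formed by the dual of $s\to t$ and a simple return path in $Y^*$. The length of a shortest return path is in the summary of the disk $Y$.

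**Time analysis.** Reaching the stored state takes $O(\log n)$ time. Both of its regions have fewer than $r$ vertices, so $O(\log r)$ expansions remain. Each costs $O(r^{3/2}\log^3r)$. This proves part 2 of Theorem 1.

## 7 Extensions

### 7.1 Several Terminals and Failing Edges

Lemma 5 holds for any constant number of terminals, so the oracle of Section 4 extends to more general queries.

**Theorem 13.** *Let $G$ be as in part 1 of Theorem 1, and let $q$ and $f$ be constants. There are exact oracles with $r\log^{O(1)}n$ expected query time for*

1. *the maximum flow value between a set of sources and a set of sinks of total size at most $q$, using $O(n^q/r^{q-1})$ space;*
2. *the value $\lambda(s,t)$ after deleting at most $f$ edges named in the query, using $O(n^{f+2}/r^{f+1})$ space.*

*Proof.* For the first oracle, store the data of Section 4.1 for every $q$-tuple of regions. Now $W$ is the union of the regions, and $\mathcal Z$ contains the basis cycles and a path between every two anchors. By Lemma 5, each tuple needs $O(r)$ words.

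For a query $(X,Y)$, fix a sink $y_0$. For every other terminal $x$, form a walk from $x$ to $y_0$ through the anchors and give it its own variable in (1). Maximize the sum of the variables of the sources. The canonical cut has value one on the walks from sources, and zero on the other walks and on the basis cycles. A maximum flow is a linear combination of these walks plus a circulation. So the correctness proof of Section 4.2 carries over.

For the second oracle, use tuples of $f+2$ regions and collect the strands of all queries with at most $2f+2$ terminals in their union. By Lemma 6, one region contains both ends of any given edge. Try every consistent assignment of the ends of the deleted edges to the two sides, with $s$ a source and $t$ a sink. For each assignment, compute the minimum cut value in $G$ and subtract the capacities of the deleted edges that go from the source side to the sink side. The smallest result is the answer. ∎

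### 7.2 Prescribed Pairs

Building the planar oracle with $r=\max\{2,n/\sqrt k\}$ and querying it $k$ times gives the following bound. It is truly subquadratic whenever $k$ is.

**Corollary 14.** *In a directed planar graph with real capacities, the maximum flow values of any $k\le n^2$ given pairs can be computed deterministically in $O(n^{3/2}k^{1/4}\log^4n)$ time.*

## 8 Conclusion and Open Problems

Directed graphs of constant genus have exact maximum flow oracles with truly subquadratic space and arbitrarily small polynomial query time. For planar graphs, such oracles can also be built in truly subquadratic time.

Three questions remain. First, our saving in space is tied to the query time, so we do not obtain truly subquadratic space with polylogarithmic queries. Second, on surfaces our preprocessing computes all minimum cuts, and a subquadratic construction would need an analogue of Lemma 8 with several parameters. Finally, Lemma 2 holds in every graph, and it would be interesting to know whether it leads to compact oracles for all graphs excluding a fixed minor.

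## References

1. S. R. Arikati, S. Chaudhuri, and C. D. Zaroliagis. All-pairs min-cut in sparse networks. *J. Algorithms*, 1998.
2. A. Bernstein, D. Nanongkai, and C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. *FOCS*, 2022.
3. G. Borradaile, D. Eppstein, A. Nayyeri, and C. Wulff-Nilsen. All-pairs minimum cuts in near-linear time for surface-embedded graphs. *SoCG*, 2016.
4. G. Borradaile and P. N. Klein. An $O(n\log n)$ algorithm for maximum $st$-flow in a directed planar graph. *J. ACM*, 2009.
5. G. Borradaile, P. Sankowski, and C. Wulff-Nilsen. Min $st$-cut oracle for planar graphs with near-linear preprocessing time. *ACM Trans. Algorithms*, 2015.
6. E. W. Chambers, J. Erickson, and A. Nayyeri. Homology flows, cohomology cuts. *SIAM J. Comput.*, 2012.
7. P. Charalampopoulos, S. Mozes, and B. Tebeka. Exact distance oracles for planar graphs with failing vertices. *SODA*, 2019.
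8. V. Cohen-Addad, S. Dahlgaard, and C. Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. *FOCS*, 2017.
9. J. Erickson. Maximum flows and parametric shortest paths in planar graphs. *SODA*, 2010.
10. J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *J. Comput. Syst. Sci.*, 2006.
11. G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.*, 1987.
12. J. R. Gilbert, J. P. Hutchinson, and R. E. Tarjan. A separator theorem for graphs of bounded genus. *J. Algorithms*, 1984.
13. R. E. Gomory and T. C. Hu. Multi-terminal network flows. *J. SIAM*, 1961.
14. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
15. M. Juvan, A. Malnič, and B. Mohar. Systems of curves on surfaces. *J. Combin. Theory Ser. B*, 1996.
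16. A. Karczmarz. Max $s,t$-flow oracles and negative cycle detection in planar digraphs. *SODA*, 2024.
17. P. N. Klein, S. Mozes, and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. *STOC*, 2013.
18. R. Krauthgamer and O. Trabelsi. Conditional lower bounds for all-pairs max-flow. *ACM Trans. Algorithms*, 2018.
19. J. Łącki, Y. Nussbaum, P. Sankowski, and C. Wulff-Nilsen. Single source – all sinks max flows in planar digraphs. *FOCS*, 2012.
20. Y. Long and S. Pettie. Planar distance oracles with better time-space tradeoffs. *SODA*, 2021.
21. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM*, 1983.
22. G. L. Miller. Finding small simple cycle separators for 2-connected planar graphs. *J. Comput. Syst. Sci.*, 1986.
23. G. L. Miller and J. Naor. Flow in planar graphs with multiple sources and sinks. *SIAM J. Comput.*, 1995.
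24. S. Mozes and D. Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313, 2026.
25. P. Przytycki. Arcs intersecting at most once. *Geom. Funct. Anal.*, 2015.
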